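\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\homega}{\hat{\omega}}
\newcommand{\tc}{\tilde c}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}

\begin{document}

\title[Spectra of approximation by subspaces]
{Spectra of best and uniform approximation by rational subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS_{m,n}$ be the spectrum of the uniform and ordinary exponents
of approximation to points of $\bR^n$ by rational subspaces of
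dimension $m$. We show that, for all $m$ and $n$, the optimal
inequality of Marnat and Moshchevitin extends to this pair, in the form
conjectured by Rivard-Cooke, when the uniform exponent is near its
least value. We also determine $\cS_{2,5}$ and $\cS_{3,5}$, which
completes the list of these spectra for $n\le5$, and the part of each
$\cS_{2,n}$ where the uniform exponent is at least $1$. The set
$\cS_{3,5}$ is semi-algebraic, with a lower boundary made of nine arcs.
This answers a question of Rivard-Cooke and Roy.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<m<n$ be integers and let $\uu\in\bR^n$ have linearly independent
coordinates over $\bQ$. Following Laurent \cite{La}, approximation to
$\uu$ by subspaces $V$ of dimension $m$ defined over $\bQ$ is measured
by two exponents $\homega_{m-1}(\uu)\le\omega_{m-1}(\uu)$. They are the
suprema of the numbers $\omega$ for which the inequalities
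\[
 H(V)\le Q \et H(V)\operatorname{dist}(\uu,V)\le Q^{-\omega}
\]
are solvable for all large $Q$, and for arbitrarily large $Q$,
respectively. Here $H$ is the height and $\operatorname{dist}$ is the
projective distance. We denote by $\cS_{m,n}$ the spectrum of
$(\homega_{m-1},\omega_{m-1})$, that is the set of values
$(\alpha,\beta)$ of this pair. Throughout, we set
\[
 \ell=n-m \et
 \varphi(g)=\frac{1+g+\cdots+g^{m-1}}{1+g^{-1}+\cdots+g^{-(\ell-1)}}.
\]

For $m=1$ and $m=n-1$, the study of $\cS_{m,n}$ goes back to Jarn\'{\i}k
\cite{Ja}. Proving a conjecture of Schmidt and Summerer \cite{SSb},
Marnat and Moshchevitin \cite{MM} showed that its finite points are
those with
\begin{equation}\label{conj}
 \alpha\le\beta \et m/\ell\le\alpha\le\varphi(\beta/\alpha).
\end{equation}
Rivard-Cooke \cite{Ri} conjectured the same for every $m$, and proved it
for $\cS_{2,4}$. In \cite{RRb}, he and Roy found that it fails for
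$\cS_{3,5}$. They computed the part of that set where $\alpha\ge5$, and
one further arc of its boundary. They suggested that this boundary may
consist of infinitely many algebraic arcs, and asked whether
$\cS_{3,5}$ is semi-algebraic. Their earlier examples of spectra which
are not semi-algebraic \cite{RRa} involve exponents built for the purpose.

We prove three results. The first is that, for every $m$ and $n$, the
conditions \eqref{conj} do describe $\cS_{m,n}$ when $\alpha$ is close
enough to the Dirichlet value $m/\ell$ (Theorem \ref{thm:local}).

The second concerns approximation by projective lines. For every $n\ge5$,
we determine the part of $\cS_{2,n}$ where $\alpha\ge1$, and for $n=5$
we determine the whole set (Theorem \ref{thm:lines}).

The third is a complete description of $\cS_{3,5}$ (Theorem
\ref{thm:35}). With $g=\beta/\alpha$, its boundary follows
$\alpha=\varphi(g)$ up to $g=\sqrt2$. It then follows
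$\alpha=\frac32g^2-g+1$ up to $g=2$, except for two notches of two arcs
each, and ends with the arc $\alpha=g^2+1$ of \cite{RRb}. So this
spectrum is semi-algebraic. The sets $\cS_{m,n}$ are thus known for all
$n\le5$. By \cite[Proposition 2.3]{RRb}, our results also hold over any
number field, at any place.

The proofs retain from an $n$-system only its values at the times where
two given components meet. For the first result, a quadratic potential
shows that a counter-example would be nearly periodic, and a finite sum
of exact inequalities then rules it out. We do not know whether
$\cS_{m,n}$ is always semi-algebraic, nor how far \eqref{conj} remains
valid for general $m$ and $n$.

\section{Parametric geometry of numbers}

An \emph{$n$-system} is a continuous piecewise affine map
$(P_1,\dots,P_n)$ from an interval $[q_0,\infty)$ to $\bR^n$, whose
components have slopes $0$ and $1$, such that
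\begin{itemize}
\item[(S1)] $0\le P_1(q)\le\cdots\le P_n(q)$ and $P_1(q)+\cdots+P_n(q)=q$;
\item[(S2)] if $M_j:=P_1+\cdots+P_j$ changes slope from $1$ to $0$ at
 $q$, then $P_j(q)=P_{j+1}(q)$.
\end{itemize}
It is \emph{proper} if $P_1$ is unbounded. We use the following facts,
taken from Propositions 2.6 and 3.7 and Theorems 2.8 and 2.9 of
\cite{RRb}. They rest on the theory of \cite{SSa,Ra,Rb,Rc}.

\begin{theorem}\label{thm:known}
{\rm(i)} The set $\cS_{m,n}$ consists of the pairs
$(\liminf\chi,\limsup\chi)$ attached to proper $n$-systems, where
$\chi(q)=(q-M_\ell(q))/M_\ell(q)$ and $q\to\infty$.

{\rm(ii)} It is closed in $[m/\ell,\infty]^2$ and contains
$[m/\ell,\alpha]\times[\beta,\infty]$ for each of its points
$(\alpha,\beta)$.

{\rm(iii)} It contains the points satisfying \eqref{conj} and, if
$m\ge2$, all points $(\alpha,\infty)$ with $m/\ell\le\alpha\le\infty$.

{\rm(iv)} We have $(g^2+1,g^3+g)\in\cS_{3,5}$ for each $g\ge2$.
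\end{theorem}

In view of (iii), we only consider finite points from now on.

\section{Computing spectra from chains}

\begin{definition}
A \emph{chain} is a sequence of states
$(\ux_i,\uy_i)\in\bR^\ell\times\bR^m$ $(i\ge0)$ whose coordinates are
non-decreasing in $i$, tend to infinity, and satisfy the following
conditions for each $i$.
\begin{itemize}
\item[(C1)] $0<x_{i,1}\le\cdots\le x_{i,\ell}=y_{i,1}\le\cdots\le y_{i,m}$.
\item[(C2)] For some $t\in\{1,\dots,m\}$, we have
 $y_{i+1,j}\ge y_{i,j+1}$ if $j<t$, and $y_{i+1,j}=y_{i,j}$ if $j>t$.
\item[(C3)] For some $t'\in\{1,\dots,\ell\}$, we have
 $x_{i+1,j}=x_{i,j}$ if $j<t'$, and $x_{i+1,j}\ge x_{i,j+1}$ if
 $t'\le j<\ell$.
\end{itemize}
We set $c_i=y_{i,1}$, $e_i=y_{i+1,t}$ and $f_i=x_{i,t'}$, and denote by
$X_i$ and $Y_i$ the sums of the coordinates of $\ux_i$ and $\uy_i$. The
passage from $i$ to $i+1$ is \emph{step $i$}. We speak of an
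\emph{$(\alpha,\beta)$-chain} if
\begin{equation}\label{chain}
 \alpha X_i\le Y_i \et Y_{i+1}\le\beta X_i \qquad(i\ge0).
\end{equation}
\end{definition}

For such a chain we always write $g=\beta/\alpha$. Then $X_{i+1}\le gX_i$,
and so $g>1$. We freely discard finitely many states.

\begin{lemma}\label{lem:chain}
If $(\alpha,\beta)\in\cS_{m,n}$, there is an $(\alpha',\beta')$-chain
whenever $0<\alpha'<\alpha$ and $\beta'>\beta$. Conversely, if
$\alpha\ge m/\ell$ and there is an $(\alpha,\beta)$-chain, then
$(\alpha,\beta)\in\cS_{m,n}$.
\end{lemma}

\begin{proof}
Given a proper $n$-system, let $(\ux_i,\uy_i)$ be its values at the
successive large points $q_i$ where $M_\ell$ changes slope from $1$ to
$0$. Then (C1) holds. On $[q_i,q_{i+1}]$, the function $\chi$ increases
from $Y_i/X_i$ to $Y_{i+1}/X_i$ and then decreases. Suppose that $P_k$ is
not constant on this interval. If $\ell<j<k$, then $M_j$ has slope $1$
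just before $q_i$ and slope $0$ somewhere in the interval. If
$k\le j<\ell$, it has slope $1$ somewhere in the interval and slope $0$
just after $q_{i+1}$. In both cases (S2) gives
$P_j(q_{i+1})\ge P_{j+1}(q_i)$. This proves (C2) and (C3), and the first
assertion follows.

Conversely, view the coordinates of a chain as particles, moved one at a
time at speed $1$. For step $i$, move $y_{i,1}$ to $e_i$, then $y_{i,j}$
to $y_{i+1,j-1}$ for $j=t,\dots,2$, then $x_{i,j}$ to $x_{i+1,j-1}$ for
$j=\ell,\dots,t'+1$, and finally $x_{i,t'}$ to $c_{i+1}$. Each move
starts at or below the end of the preceding one. So the ordered
positions satisfy (S2) and form a proper $n$-system, with
$\alpha\le\chi\le\beta$. We conclude by Theorem \ref{thm:known}.
\end{proof}

Let $N_i(s)$ be the number of $j$ with $y_{i,j}\le s<y_{i+1,j}$, and define
$N_i'(s)$ similarly for $\ux$. By (C2) and (C3), we have
\begin{equation}\label{cross}
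\begin{aligned}
 \{N_i>0\}&=[c_i,e_i), &\textstyle\int N_i&=Y_{i+1}-Y_i,\\
 \{N'_i>0\}&=[f_i,c_{i+1}), &\textstyle\int N'_i&=X_{i+1}-X_i.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:window}
Let $i_0<i_1<\cdots$ be indices and let
$\sigma_k=Y_{i_k}-Y_{i_{k-1}+1}\ge0$.
\begin{itemize}
\item[(i)] Let $s>c_{i_{m-1}}$. If the indices $i\in[i_0,i_{m-1})$ with
 $e_i>s$ are exactly $i_0,\dots,i_{m-2}$, then
 $Y_{i_0}+\sigma_1+\cdots+\sigma_{m-1}\le c_{i_0}+\cdots+c_{i_{m-1}}$.
\item[(ii)] Let $s<c_{i_0}$. If each interval $[i_{k-1},i_k)$ with
 $1\le k<\ell$ contains an index $i$ with $f_i<s$, then
 $X_{i_{\ell-1}}\ge c_{i_0}+\cdots+c_{i_{\ell-1}}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), at least $m-1$ coordinates of $\uy$ cross $s$ and one stays below
it, so all are at most $s$ at index $i_0$. The sum
$\sum_j\min\{y_{i,j},s\}$ thus starts at $Y_{i_0}$ and ends at a value
at most $(m-1)s+c_{i_{m-1}}$. It gains at least $s-c_i$ at the listed
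steps, and $Y_{i+1}-Y_i$ at the others. This gives (i).

In (ii), all coordinates of $\ux$ similarly exceed $s$ at index
$i_{\ell-1}$. So $\sum_j\max\{x_{i,j},s\}$ ends at $X_{i_{\ell-1}}$. It
starts at a value at least $(\ell-1)s+c_{i_0}$, and gains at least
$c_{i_k}-s$ between $i_{k-1}$ and $i_k$.
\end{proof}

\section{The spectra near the Dirichlet point}

\begin{theorem}\label{thm:local}
For each $n\ge2$, there is an effectively computable $\epsilon_n>0$ with
the following property. If $0<m<n$ and $\alpha\le m/\ell+\epsilon_n$, a
finite point $(\alpha,\beta)$ belongs to $\cS_{m,n}$ if and only if it
satisfies \eqref{conj}.
\end{theorem}

By \cite{MM}, we may assume that $m,\ell\ge2$. By Theorem \ref{thm:known}
and Lemma \ref{lem:chain}, it suffices to rule out an
$(\alpha,\beta)$-chain with $\alpha>\varphi(g)$ and $\alpha$ close to
$m/\ell$. Fix such a chain. By increasing $\beta$, we may assume that
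$\varphi(g)<\alpha<(1+\epsilon^2)\varphi(g)$, where $\epsilon=\log g$ is
small. All implied constants below are effective and depend only on $n$.

Since $\ell Y_i/(mX_i)=1+O(\epsilon)$, all coordinates of state $i$ are
$(1+O(\epsilon))c_i$. So, for $\ux_i$ and for $\uy_i$, the logarithm of
the mean of the coordinates is the mean of their logarithms up to
$O(\epsilon^2)$. Moreover
$\log(\ell\alpha/m)=(n-2)\epsilon/2+O(\epsilon^2)$. Put
$\tilde s=(\log s)/(\epsilon+C\epsilon^2)$ for $s>0$, and let $\bar x_i$
and $\bar y_i$ be the means of the coordinates of $\tilde\ux_i$ and
$\tilde\uy_i$. For a suitable constant $C$, there is a number
$a=(n-2)/2+O(\epsilon)$ such that
\[
 d_i:=\bar y_i-\bar x_i-a\ge0 \et \bar y_{i+1}-\bar x_i\le a+1.
\]
The increments $u_i=\bar y_{i+1}-\bar y_i$, $v_i=\bar x_{i+1}-\bar x_i$
and $w_i=\tc_{i+1}-\tc_i$ thus satisfy
\[
 d_i+u_i=d_{i+1}+v_i\le1 \et 0\le w_i\le\min\{mu_i,\ell v_i\}.
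\]
As (C2) and (C3) depend only on the order, \eqref{cross} also holds in
the new coordinates. Thus $\te_i\le\tc_i+mu_i$ and
$\tf_i\ge\tc_{i+1}-\ell v_i$. Applying this to the last move of $y_{i,m}$
and to the next move of $x_{i,1}$, we get, for large $i$,
\begin{equation}\label{spread}
 \ty_{i,m}\le\tc_{i-1}+m \et \tx_{i,1}\ge\tc_{i+1}-\ell.
\end{equation}
In particular, the potential
\[
 \Psi_i=\frac1\ell\sum_{j=1}^\ell(\tc_i-\tx_{i,j})(\ell-\tc_i+\tx_{i,j})
 -\frac1m\sum_{j=1}^m(\ty_{i,j}-\tc_i)(m-\ty_{i,j}+\tc_i)
\]
is bounded. We define the \emph{defect} of step $i$ as the following sum
of non-negative terms:
\begin{align*}
 D_i={}&(mu_i-w_i)(1-u_i)+(\ell v_i-w_i)(1-v_i)+w_i(d_i+d_{i+1})\\
 &+(\tc_i+mu_i-\te_i)^2/m+(\tf_i-\tc_{i+1}+\ell v_i)^2/\ell.
\end{align*}

\begin{lemma}\label{lem:potential}
We have $D_i\le\Psi_i-\Psi_{i+1}+O(\epsilon)w_i$.
\end{lemma}

\begin{proof}
In the formula for $\Psi_i$, we update $\tilde\uy$, then $\tc$, then
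$\tilde\ux$. With $N_i$ taken in the new coordinates, the first change is
\[
 -mu_i+\frac2m\int(s-\tc_i)N_i(s)\,ds
 \le-mu_i(1-u_i)-\frac{(\tc_i+mu_i-\te_i)^2}m,
\]
because $N_i-1$ is non-negative on $[\tc_i,\te_i)$ with integral
$\tc_i+mu_i-\te_i$. The third is similarly at most
$-\ell v_i(1-v_i)-(\tf_i-\tc_{i+1}+\ell v_i)^2/\ell$. The formula is
affine in $\tc$, and the second change is
\[
 w_i\big(n-2(\bar y_{i+1}-\bar x_i)\big)
 =w_i(2-u_i-v_i-d_i-d_{i+1})+(n-2-2a)w_i.
\]
The lemma follows by addition.
\end{proof}

By the \emph{length} of an interval of steps, we mean the sum of its
$w_i$, and by its \emph{defect} the sum of its $D_i$.

\begin{lemma}\label{lem:long}
Let $\delta>0$ be small and let $I$ be an interval of defect at most
$\delta^2$. Call a step $i\in I$ \emph{long} if $u_i>1-\delta$, and
\emph{short} otherwise.
\begin{itemize}
\item[(i)] The short steps move $\ty_{i,2},\dots,\ty_{i,m}$ by at most
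 $\delta$ in total, and satisfy $\te_i\le\tc_{i+1}+\delta$.
\item[(ii)] For a long step, we have $d_i<\delta$,
 $\te_i=\tc_i+m+O(\delta)$ and
 \[\tilde\uy_{i+1}=(\ty_{i,2},\dots,\ty_{i,m},\tc_i+m)+O(\delta).\]
\item[(iii)] If $i<i'$ are consecutive long steps, there is $j\in[i,i')$
 with $v_j\ge1-2\delta$ and $\tc_{j+1}\le\tc_{i+1}+\delta$. It satisfies
 $\tf_j=\tc_{j+1}-\ell+O(\delta)$ and
 \[\tilde\ux_j=(\tc_{j+1}-\ell,\tx_{j+1,1},\dots,\tx_{j+1,\ell-1})+O(\delta).\]
\item[(iv)] If $m>\ell$, then $\sum u_i=O(\delta)$ over any run of
 consecutive short steps.
\end{itemize}
\end{lemma}

\begin{proof}
The sum of $mu_i-w_i$ over the short steps is at most $\delta$, whence (i).

In (ii), the estimates for $d_i$ and $\te_i$ are clear. By \eqref{spread},
both $m$-tuples are ordered. Their counting functions differ by
$N_i-\mathbf1_{[\tc_i,\tc_i+m)}$, whose $L^1$-norm is $O(\delta)$. This
norm is the $\ell^1$-distance between them.

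In (iii), take $j=i$ if $d_{i+1}\le\delta$. Otherwise let $i''\le i'$ be
the first index after $i$ with $d_{i''}\le\delta$. Over $[i,i'')$, we have
$\sum w_j\le\delta$ and $\sum v_j\ge1-2\delta$. The steps with
$v_j\le1-\delta$ contribute at most $2\delta$ to $\sum\ell v_j$. So some
$v_j$ exceeds $1-\delta$. The remaining estimates follow as in (ii).

For (iv), the steps with $d_i\ge\delta$ have $\sum w_i\le\delta$ and do
not increase $\min\{d_i,\delta\}$. Any other step increases this quantity
by at most
\[
 u_i-v_i\le(mu_i-w_i)/m-(1/\ell-1/m)w_i.
\]
Summing over the run gives $\sum w_i=O(\delta)$, and so $\sum u_i=O(\delta)$.
\end{proof}

By (i) and \eqref{spread}, a run of short steps has length at most
$m+\delta$. So we may fix a constant $K$ such that $I$ contains at least
$10n^2$ long steps when its length is at least $K$. By Lemma
\ref{lem:potential} and the box principle, on each side of any large
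index and within a length $O(\epsilon^{-1/2})$ of it, there is an interval
of length at least $K$ and defect at most $\epsilon^{1/2}$. Lemma
\ref{lem:long} applies to it with $\delta=\epsilon^{1/4}$.

Below, $i_k$ denote the successive long steps. We set
$\gamma_k=\tc_{i_k}$, $Z_k=X_{i_k}$, and define $\sigma_k$ as in Lemma
\ref{lem:window}. By \eqref{chain},
\begin{equation}\label{growth}
 Z_k\le gZ_{k-1}+\sigma_k/\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local} for $m=\ell$]
We work in one such interval. From a long step to the next, $\bar y$ gains
at least $1-\delta$, while $0\le\bar y-\tc\le m$. So we may number the
long steps so that $\gamma_0-\gamma_{-1}\ge1/2$, with $i_{-1},\dots,i_{m-1}$
in the interval. Redefine $i_{m-1}$ as $j+1$, where $j$ is attached to
$i_{m-2}$ by Lemma \ref{lem:long} (iii). Then
$\gamma_{m-1}=\gamma_{-1}+m+O(\delta)$, and \eqref{growth} still holds.
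Thus the two parts of Lemma \ref{lem:window} apply, with
$\tilde s=\gamma_0+m-1/4$ and $\tilde s=\gamma_0-1/4$ respectively. They give
\[
 \alpha Z_0+\sum_{j=1}^{m-1}\sigma_j\le Z_{m-1}
 \le g^{m-1}Z_0+\sum_{j=1}^{m-1}\frac{g^{m-1-j}}{\alpha}\sigma_j.
\]
This is impossible since $\alpha>\varphi(g)=g^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} for $m\neq\ell$]
Suppose first that $m>\ell$, and let $r=\gcd(m,\ell)$. In an interval as in
Lemma \ref{lem:long}, both $\bar y$ and $\bar x$ gain $1+O(\delta)$ from
$i_k$ to $i_{k+1}$. So, away from its ends and up to $O(\delta)$, we have
\[
 \tilde\ux_{i_k}=(\gamma_{k-\ell+1},\dots,\gamma_k),\quad
 \tilde\uy_{i_k}=(\gamma_k,\dots,\gamma_{k+m-1}),
\]
as well as $\gamma_{k+m}=\gamma_k+m$ and $\gamma_{k+\ell}=\gamma_k+\ell$.
B\'ezout's identity then gives
\begin{equation}\label{period}
 \gamma_{k+r}=\gamma_k+r+O(\delta).
\end{equation}
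The mean of $s(m-s)$ over $s=\theta,\theta+r,\dots,\theta+m-r$ is
$(m^2-r^2)/6+\theta(r-\theta)$. We apply this for
$\theta=\gamma_{k+j}-\gamma_k$ with $0\le j<r$, and likewise with $\ell$
in place of $m$. The terms $\theta(r-\theta)$ cancel in $\Psi$, and we get
\[
 \Psi_{i_k}=(\ell^2-m^2)/6+O(\delta).
\]
We use this on both sides of a given large index. By Lemma
\ref{lem:potential}, the defect in between is $O(\epsilon^{1/4})$. Hence
Lemma \ref{lem:long} and \eqref{period} hold around \emph{every} large
index, for a single $\delta=O(\epsilon^{1/8})$. We now use this $\delta$.

By \eqref{period}, any $r$ consecutive large integers contain one which,
taken as the origin for $k$, makes $\gamma_k-\gamma_{k-1}\ge1/2$ for
$k=0,r,\dots,m-r$. For these $k$, Lemma \ref{lem:window} applies to
$i_k,i_{k+1},\dots$ with $\tilde s=\gamma_k+m-1/4$ and
$\tilde s=\gamma_k-1/4$. We sum (i) over $A=\{0,r,\dots,\ell-r\}$ and
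(ii) over $B=\{0,r,\dots,m-r\}$. The right hand sides are equal, since
$c_{i_j}$ occurs in both with the coefficient of $T^j$ in
$(1-T^\ell)(1-T^m)/((1-T)(1-T^r))$. So
\[
 \alpha\sum_{k\in A}Z_k+\sum_{j=1}^{n-r-1}\lambda_j\sigma_j
 \le\sum_{k\in B}Z_{k+\ell-1},
\]
where $\lambda_j$ counts the $k\in A$ with $k<j<k+m$. Comparing each term
to $Z_{\ell-1}$ by means of \eqref{growth}, we obtain
\begin{equation}\label{certificate}
 \kappa Z_{\ell-1}+\sum_{j=1}^{n-r-1}
 \big(\lambda_j-\nu_j+O(\epsilon)\big)\sigma_j\le0,
\end{equation}
where $\kappa=(\alpha-\varphi(g))g^{1-\ell}(g^\ell-1)/(g^r-1)$. For
$j<\ell$, we have $\nu_j=\lambda_j$. For $j\ge\ell$, let $N$ be the number
of multiples of $r$ in $(j,n-r]$. Then $1\le N\le m/r-1$, $\nu_j=\ell N/m$
and $\lambda_j=\min\{N,\ell/r\}$, so that $\lambda_j-\nu_j\ge1/m$.

The ratios $\sigma_j/|Z_j|$ are bounded. Let $W$ be their upper limit. We
may choose the origin so that any given large index lands in
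$[\ell,\ell+r)$. This range occurs in \eqref{certificate} because
$m\ge2r$. As $\kappa Z_{\ell-1}>0$ and $Z_j/Z_{\ell-1}=1+O(\epsilon)$, we
get in the limit $|\kappa|+(1/m-O(\epsilon))W\le0$, a contradiction.

If $m<\ell$, we use the duality of \cite{SSb,RRb}: reverse the order of
the states and change the sign of all coordinates. This exchanges $\ux$
with $\uy$ and (C2) with (C3). It preserves \eqref{spread} and the defects,
and it replaces $(\alpha,\beta,g,\varphi(g))$ by their inverses in
\eqref{chain} and in $\kappa$. Both $\kappa$ and $Z_{\ell-1}$ are then
negative. The argument above uses only $\kappa Z_{\ell-1}>0$ and
$g=1+O(\epsilon)$, so it applies with the index going to $-\infty$.
\end{proof}

\section{Approximation by rational lines}

\begin{theorem}\label{thm:lines}
Let $m=2$, $n\ge5$, $2/(n-2)\le\alpha\le\beta<\infty$ and $g=\beta/\alpha$.
\begin{itemize}
\item[(i)] If $\alpha\ge2$, then $(\alpha,\beta)\in\cS_{2,n}$ if and only
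 if $g\ge\alpha$.
\item[(ii)] If $1\le\alpha<2$, define $\theta>0$ by
 $1+\theta+\cdots+\theta^{n-3}=2/\alpha$. Then
 $(\alpha,\beta)\in\cS_{2,n}$ if and only if
 $g\ge1+\alpha(1-\theta^{n-3})/2$.
\item[(iii)] If $n=5$ and $\alpha\le1$, then $(\alpha,\beta)\in\cS_{2,5}$
 if and only if
 \[
  \alpha\le\max\Big\{\frac{g^3+g^2}{g^2+g+1},\ \frac{4g^2-4g+2}{2g+1}\Big\}.
 \]
\end{itemize}
\end{theorem}

In (iii), the first function is $\varphi(g)$. It is the larger one up to
the root $g\simeq1.197$ of $2g^3-g^2-2$. We write $z_i=y_{i,2}$, denote a
state by $(\ux_i;z_i)$, and set
\[
 L=n-3,\quad M=\theta+\cdots+\theta^{L-1},\quad S=1+M+\theta^L.
\]
The bound in (ii) is then $g_0=(2+M)/S$.

\begin{proof}[Proof of sufficiency]
It suffices to reach the boundary. We construct self-similar chains with
$Y_i=\alpha X_i$ and $X_{i+1}\le gX_i$.

For (i) and (ii), we take $g-\alpha=M/S$ and use the states
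\[
 (\theta^{L-1},\dots,\theta,1,c;z),\qquad X=1+M+c,\quad z=\alpha X-c,
\]
with $c$ increasing from some $c_0\ge1$ to $1/\theta$. The last state is
followed by the first one divided by $\theta$, and so on. Note that
$z\le gX-1-M$, because $1+M-c\le M\le(g-\alpha)X$.

For (ii), let $g=g_0$ and $c_0=1$. At each step, we replace $c$ by
$\min\{gX-1-M,1/\theta\}$. The map $c\mapsto z$ fixes $1/\theta$ and has
slope in $[0,1)$. So $c\le z\le1/\theta$, and $z$ is at most the next $c$.
The closing step multiplies $X$ by $g$.

For (i), let $g>2$ and $\theta=g^{-N}$, with $N$ so large that
$\alpha\ge2$. Let $X$ take the values $gS,\dots,g^NS$. Then $c\le z$, and
the last state has $z=c_0/\theta$. We conclude by letting $N$ go to
infinity, since the spectrum is closed.

For (iii), let $\rho=2g-1$ and $\lambda=\rho^2(3-\rho)/(1+\rho^2)$, with
$1<\rho\le(1+\sqrt5)/2$. Then $1\le\lambda\le\rho$. The states
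$(\lambda/\rho,1,1;\rho)$ and $(\lambda/\rho,\lambda,\rho;\rho)$, repeated
with ratio $\rho$, form a chain as required for
$\alpha=(1+\rho^2)/(2+\rho)$. This is the second function in (iii), and it
reaches $1$. For the first one, we use Theorem \ref{thm:known}.
\end{proof}

For the converse, we fix an $(\alpha,\beta)$-chain and set $\eta=g-\alpha$.

\begin{lemma}\label{lem:lines}
We have $\eta>0$ and, for each large $i$,
\begin{gather*}
 z_{i+1}\le gc_i+(g-1)c_{i+1},\qquad \alpha X_{i+1}\le g(c_i+c_{i+1}),\\
 X_{i+1}-c_i-c_{i+1}\le\eta X_i.
\end{gather*}
\end{lemma}

\begin{proof}
Let $h\le i$ be the last step at which $z$ increases. Then
$\alpha X_h\le c_h+c_{h+1}$ and $z_{i+1}\le\beta X_h-c_{h+1}$. This gives
the first two inequalities. Thus $X_{i+1}-c_i-c_{i+1}\le(\eta/g)X_{i+1}$.
The left hand side is positive when $x_{i,1}$ increases, so $\eta>0$. The
last inequality follows.
\end{proof}

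In view of Lemma \ref{lem:chain}, this proves the necessity in (i).

\begin{proof}[Proof of necessity in {\rm(ii)}]
Let $\eta_0=M/S<1/2$ and $G(t)=\sum_{j=1}^Lt^{j/L}$. We claim that
\begin{equation}\label{concave}
 \min\Big\{\frac{t+\eta_0}{1-\eta_0},\,1+M\Big\}\le G(t)
 \qquad(\theta^L\le t\le1).
\end{equation}
The first term equals $G(t)$ at $t=\theta^L$, and equals $1+M$ at
$t^*=1-\eta_0(1-\theta^L)$. As $G$ is concave and increasing, it suffices
to show that $G(t^*)>1+M$. We have $t^*>1/2$ and $S\le2$. If $L\ge4$, then
$G(1/2)>2>1+M$. If $L=3$, then $G(1/2)>1.9>1+M$. If $L=2$, then
$t^*>0.78$ and $G(t^*)>1.66>1+M$. These inequalities are strict, so
\eqref{concave} also holds for $\alpha$ slightly below $1$. It thus
suffices to rule out a chain with $g<g_0$, assuming \eqref{concave}.

Put $F_i=X_i-c_i$, and define $t_i\le1$ by
$t_ic_i=c_{i+1}-(X_{i+1}-X_i)$. Since $X_{i+1}-X_i\le(1-1/g)X_{i+1}$,
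Lemma \ref{lem:lines} gives
\[
 t_ic_i\ge\theta^Lc_{i+1} \et
 \frac{F_i}{c_i}\le\min\Big\{\frac{t_i+\eta}{1-\eta},\,\frac{2g}\alpha-1\Big\}.
\]
As $g<g_0$, we deduce that $F_i/c_i\le G(t_i)/(1+\epsilon)$ for some fixed
$\epsilon>0$. Since $1-t=G(t)(t^{-1/L}-1)$, it follows that
\[
 \frac{F_{i+1}}{F_i}=1+\frac{(1-t_i)c_i}{F_i}
 \ge1+(1+\epsilon)(t_i^{-1/L}-1)\ge t_i^{-(1+\epsilon')/L}
\]
for some fixed $\epsilon'>0$. On the other hand, \eqref{cross} gives
$\int N_i'(s)\,ds/s\le\log(c_{i+1}/(t_ic_i))$. So
$\Pi_i=x_{i,1}\cdots x_{i,L}$ satisfies $\Pi_{i+1}\le\Pi_i/t_i$, and thus
$\Pi_i=o(c_i^L)$. But, if $h\ge i$ is the next step at which the first
coordinate moves, then $x_{i,1}=f_h\ge t_hc_h\ge\theta^Lc_i$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of necessity in {\rm(iii)}]
Suppose that $\alpha\le1$ exceeds both functions. Then
$g<(3+\sqrt5)/4$ and $\alpha>2/3$, so $2-g-\eta>0$. Write
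$\ux_i=(x_i,y_i,c_i)$. Let $i_k$ be the steps at which $x$ increases, and
let $Z_k=X_{i_k}$. Put $i=i_k$ and $j=i_{k+1}$. By (C3) and Lemma
\ref{lem:lines}, we have $y_i\le x_{i+1}\le\eta Z_k$. Thus
$x_i\le\eta Z_{k-1}$ and
\begin{equation}\label{R1}
 (1-\eta)Z_k-\eta Z_{k-1}\le c_i\le y_j\le\eta Z_{k+1}.
\end{equation}
Also $y_i+2c_i\le gZ_k$, that is $(2-g)Z_k\le2x_i+y_i$. So
$Z_k/Z_{k-1}\le\rho_1:=2\eta/(2-g-\eta)$.

We claim that $z_{i+1}\le c_{j+1}$. Otherwise $z_{j+1}=z_{i+1}$ and, with
$\sigma=c_i+c_{i+1}$, we have
$\alpha(\sigma+c_{j+1})\le c_{j+1}+z_{i+1}$. Then
$\alpha\sigma\le(2-\alpha)z_{i+1}\le(2-\alpha)(g-1/2)\sigma$. This gives
$\alpha\le(4g-2)/(2g+1)$, against the hypothesis. Hence
$z_{i+1}\le c_{j+1}\le x_{i+1}+(g-1)Z_{k+1}$. The inequality
$\alpha X_{i+1}\le Y_{i+1}$ now yields
\begin{equation}\label{R2}
 c_i\le y_{i+1}\le(1-\alpha)gZ_k+(g-1)Z_{k+1}.
\end{equation}

By \eqref{R1} and \eqref{R2}, the number
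$\rho=\liminf Z_{k+1}/Z_k\in[1,\rho_1]$ satisfies
\[
 1\le\eta(1+\rho+1/\rho) \et
 1\le\eta+\eta/\rho+(g-1)\rho+(1-\alpha)g.
\]
At $\rho=g$, each of these inequalities means that $\alpha\le\varphi(g)$,
and so fails. The first one thus forces $\rho>g$. By convexity, the second
one must then hold at $\rho_1$, where it reduces to
$\alpha\le(4g^2-4g+2)/(2g+1)$. This is a contradiction.
\end{proof}

\section{Approximation by rational planes in dimension five}

We now take $m=3$ and $n=5$. For given $g$ and $\alpha$, we set
$\beta=g\alpha$ and
\[
 b=g^2+1-\alpha,\qquad p=1-b/g,\qquad q=g-1+b.
\]
We define $U_1=g$, $W_0=\alpha-g$ and, for $i\ge1$,
\[
 U_{i+1}=\frac{\beta U_i-p-W_{i-1}}{\alpha-1},\qquad
 W_i=(\alpha-1)U_i+p-W_{i-1}.
\]
We also set
\[
 V_3=(g-1)\alpha+\frac g2+q,\qquad
 V_4=\frac{2(\alpha-1)^2g^2+(6\alpha-3)q}{3\alpha-1},
\]
and consider the conditions
\[
 (A_h)\quad p\le bU_h,\qquad\qquad
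 (B_h)\quad(2-g)(\alpha-1)V_h\le(3g-2)q.
\]
The numerical statements of this section concern these explicit rational
functions and follow by direct computation.

The curve $\alpha=\varphi(g)$ is given by $b=1/(g+1)$, and the parabola
$\alpha=\frac32g^2-g+1$ by $b=g(2-g)/2$. On this parabola, for
$1.6\le g<2$, the conditions $(A_2)$, $(B_3)$, $(A_3)$ and $(B_4)$ hold
exactly when $g\le g_1$, $g\ge g_3$, $g\le g_4$ and $g\ge g_6$
respectively. This defines algebraic numbers
\[
 g_1\simeq1.631,\quad g_3\simeq1.778,\quad g_4\simeq1.849,\quad g_6\simeq1.877.
\]

\begin{theorem}\label{thm:35}
The finite points of $\cS_{3,5}$ are the pairs $(\alpha,g\alpha)$ with
$g\ge1$ and $3/2\le\alpha\le\psi(g)$, where $\psi(g)$ is
\begin{itemize}
\item $\varphi(g)$ if $g\le\sqrt2$;
\item the largest $\alpha\le g^2+1$ satisfying $(A_2)$ or $(B_3)$, if
 $g_1\le g\le g_3$;
\item the largest $\alpha\le g^2+1$ satisfying $(A_3)$ or $(B_4)$, if
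 $g_4\le g\le g_6$;
\item $\frac32g^2-g+1$ for the other values of $g$ in $[\sqrt2,2]$;
\item $g^2+1$ if $g\ge2$.
\end{itemize}
In particular, $\cS_{3,5}\cap\bR^2$ is semi-algebraic.
\end{theorem}

For $1.6\le g\le1.9$ and $0\le b\le1/3$, the right side minus the left
side of each of these four conditions has positive derivative in $b$. So
$\psi$ is continuous. It switches from $(A_2)$ to $(B_3)$ at
$g_2\simeq1.749$, and from $(A_3)$ to $(B_4)$ at $g_5\simeq1.873$. This
makes nine arcs. We have $b<1/3$ along the first notch and $b<0.14$ along
the second. The parts $g\ge2$ and $1.798\le g\le1.839$ of this boundary
are due to \cite{RRb}.

\subsection*{The upper bound}
Suppose that there is an $(\alpha,\beta)$-chain with
$\alpha>\psi(g)$, so that $b<1/(g+1)$. Write its states as
$(x_i,c_i,y_i,z_i)$, with $X_i=x_i+c_i$ and $Y_i=c_i+y_i+z_i$. We keep only
the states which begin a step where $y$ or $z$ increases, and renumber
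them. The new sequence satisfies
\begin{equation}\label{red1}
\begin{gathered}
 y_i\le c_{i+1},\qquad y_i+y_{i+1}+z_{i+1}\le\beta X_i,\\
 (\alpha-1)X_i+x_i\le y_i+z_i.
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{red2}
 (\alpha-1)X_{i+1}+x_{i+1}+y_i\le\beta X_i \et x_{i+1}+y_i\le gX_i.
\end{equation}
We say that $i$ is \emph{full} if $z_{i+1}>z_i$, and that it is a
\emph{reset} if $x_{i+1}>x_i$. In the first case $y_{i+1}\ge z_i$, and in
the second $x_{i+1}\ge c_i$. Let $h(i)$ be the last full index before $i$.
A reset $i$ is \emph{primary} if $x_i=x_{h(i)}$.

Put $h=h(i)$, $\sigma_i=c_i+y_i$ and $r=\beta/(\alpha-1)$. By \eqref{red1},
\begin{equation}\label{last1}
 (\alpha-1)X_h+x_h\le\sigma_i \et z_i\le(\beta-\alpha)X_h+c_h.
\end{equation}
Eliminating $X_h$ and using $\alpha X_i\le\sigma_i+z_i$, we get
\begin{equation}\label{last2}
 z_i\le(r-1)\sigma_i-rx_h \et (\alpha-1)X_i\le g(\sigma_i-x_h).
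\end{equation}

\begin{lemma}\label{lem:reset}
For each large reset $i$, we have $\sigma_i\le gX_i$ and
$x_{h(i)}\le bX_{h(i)}$, and the first reset in $[h(i),i]$ is primary. If
$i$ is primary, then $1-g/2\le x_i/X_i\le b/g$.
\end{lemma}

\begin{proof}
By \eqref{red2}, we have $2c_i\le\sigma_i\le gX_i$. Then \eqref{last2}
gives $gx_h\le bX_i$. So $b>0$ and the last assertion follows. Moreover,
\[
 (\alpha-g)X_i\le z_i\le(\beta-\alpha)X_h+c_h.
\]
We use the identity $\beta-\alpha+1=g(\alpha-g)+b$. Substituting
$X_i\ge gx_h/b$ gives $x_h\le bX_h$. Substituting in turn
$X_h\le c_h/(1-b)$ gives $(1-b)X_i\le gc_h$. Thus a reset which is not
primary has $x_i\ge c_h>bX_i$. In particular, $h$ is primary if it is a
reset. If it is not, the first reset after it is primary by definition.
\end{proof}

We deduce that $0<b$ and $g(2-g)/2\le b<1/(g+1)$, which also forces
$g>\sqrt2$. It remains to treat the two notches. There we have
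$1.6<g<1.88$, $b<1/3$ and $r<g+0.72$.

Let $i'$ be a large primary reset, let $h'=h(i')$, and put $x'=x_{i'}$
and $t'=x'/X_{i'}$. Let $j$ be the last reset before $i'$. We take as
index $0$ the first reset in $[h(j),j]$, and normalize so that $X_0=1$.
Put $t=x_0$ and $s=g-\sigma_0\ge0$. By \eqref{red2} and \eqref{last2},
\begin{equation}\label{start}
 x_1\ge1-t\ge p+s,\qquad X_1\le g+\frac s{\alpha-1},\qquad
 z_0\ge\alpha-g+s.
\end{equation}

\begin{lemma}
The indices $0$ and $1$ are full. So is $2$ if $g\ge g_4$.
\end{lemma}

\begin{proof}
If $i$ is not full, then \eqref{red1} at $i+1$ shows that
$E_i:=(\alpha-1)y_i+\alpha x_{i+1}-2z_i\le0$. By \eqref{last2}, we have
$E_0\ge(\alpha+1-2r)\sigma_0+1>0$, since $\alpha+1-2r>-1/2$. So
$y_1\ge z_0$. Next \eqref{last1} and $c_0\ge3/4$ give
\[
 E_1\ge(\alpha-1)(\alpha-g)+(\alpha-2)c_0-2(\beta-\alpha)
 >\alpha(\alpha-3g+7/4)>0.
\]
Therefore
\begin{equation}\label{y2}
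 y_2\ge z_1\ge(\alpha-1)X_1+x_1-y_1\ge(\alpha-1-g)X_1+x_1+x_2.
\end{equation}
With \eqref{last1}, this yields $E_2\ge\alpha(3x_1-(3g-\alpha)X_1)$. In the
second notch, we have $3x_1/X_1\ge3p/g>1.4$ and $3g-\alpha<1.3$.
\end{proof}

It follows that $j\le1$, so $x_i=x'$ for $2\le i\le i'$.

\smallskip\noindent\emph{If $h'\le2$, then $(A_2)$ holds.} Indeed,
\eqref{red2} and \eqref{start} give $X_2\le U_2+s$, while
$p+s\le x'\le bX_{h'}\le bX_2$.

\smallskip\noindent\emph{If $h'\le3$, then $(A_3)$ holds.} Using \eqref{red2}
twice and \eqref{y2}, we find that
\[
 (\alpha-1)X_3\le(r^2-1)(\alpha-1)X_1-(r-1)y_1-(r+2)x_1.
\]
By \eqref{start}, this is at most $(\alpha-1)U_3+(r^2-2r-2)s$. So
$X_3\le U_3$ and $p\le x'\le bU_3$.

\smallskip
To treat larger $h'$, note that $x'+y_1\le gX_1$ and \eqref{start} give
$x'\le q$. Since $q+\alpha-g=g^2$, we get
\begin{equation}\label{ratio}
 \min\{gX_1,X_2\}\ge x'+\alpha-g\ge g^2x'/q.
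\end{equation}
Moreover, \eqref{last1} at $i'$ gives
\begin{equation}\label{end}
 (\alpha-1)X_{h'}+x'\le gx'/t',\qquad\text{where } t'\ge t_0:=1-g/2.
\end{equation}

\emph{In the first notch}, $(A_2)$ fails, so $h'\ge3$. By \eqref{y2} and
\eqref{ratio}, we have $X_3\ge x'+y_2\ge(V_3-t+t_0)x'/q$. As $(B_3)$ fails,
the constant $\delta=1+(\alpha-1)V_3/q-g/t_0$ is positive. Since
$t_0\le t'<1/4$ and $(\alpha-1)/q<5$, we deduce from \eqref{end} that
\[
 16(t'-t_0)\le g/t_0-g/t'\le5(t-t_0)-\delta.
\]
Hence $t'\le t-\delta/16$. The index that we called $0$ is a primary reset
which goes to infinity with $i'$. Taking the upper limit of $x_i/X_i$ over
the primary resets, we reach a contradiction.

\emph{In the second notch}, $(A_3)$ fails, so $h'\ge4$. Put $K=gx'/(2-g)$
and define $V$ by $(\alpha-1)V+x'=2K$. Then $X_4\le V$ by \eqref{end}, and
$z_3\le y_{i'}\le(g-1)X_{i'}+x'\le K$. Since $2$ is full, \eqref{red1} gives
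\begin{gather*}
 (\alpha-1)X_2+3x'\le X_3+V,\\
 (\alpha-1)X_3\le V+K-2x'=\big((\alpha+1)V-3x'\big)/2.
\end{gather*}
Eliminating $X_3$ and using \eqref{ratio}, we get $V/x'\ge V_4/q$. This is
$(B_4)$, a contradiction. By Lemma \ref{lem:chain} and the continuity of
$\psi$, the upper bound is proved.

\subsection*{The constructions}
By Theorem \ref{thm:known} and Lemma \ref{lem:chain}, it remains to
construct an $(\alpha,\beta)$-chain for $\alpha=\psi(g)$ and
$\sqrt2\le g<2$. In this range we have $g(2-g)/2\le b\le1/(g+1)$,
$p\le g/2\le q$ and $(2-g)\alpha<1.6$. Let $\gamma_h$ be the root in $(1,2)$
of $g^h(2-g)=1$, so that
\[
 \gamma_2\simeq1.618,\quad\gamma_3\simeq1.839,\quad
 \gamma_4\simeq1.928,\quad\gamma_5\simeq1.966.
\]
We use two self-similar families, each depending on an integer $h\ge2$.

\smallskip\noindent\emph{First family.} We take $h=2,3,4$ for $g$ in
$[\gamma_2,g_2]$, $[\gamma_3,g_5]$ and $[\gamma_4,1.935]$ respectively. Then
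\begin{equation}\label{range}
 g^h\le p/b\le U_h.
\end{equation}
Indeed, $p/b=1/(2-g)$ on the parabola and $p/b=U_h$ off it. In the third
interval, we have $U_4>15.4>1/(2-g)$. For the bounds $U_i\ge g^i$, note that
\[
 p+W_1=(g-1)\alpha+2p \et p+W_{i+1}=((g-1)\alpha+1)U_i\quad(i\ge1).
\]
These give $p+W_i\le g^{i+2}$ for $i=1,2$. This also holds for $i=0$ as
$p\le q$. So $U_i\ge g^i$ for $i\le4$, by induction. In the last two intervals,
we have $U_2<5<p+W_1$ and $U_3<8<p+W_2$, and in the last one $p+W_3<21<g^5$.
Altogether,
\[
 U_i-p<W_{i-1}\le W_i\le g^{i+2}-p\qquad(1\le i<h).
\]
With $\rho=gp/b$, consider the states
\begin{gather*}
 (b/g,\,p,\,g-p,\,W_0),\qquad (p,\,U_i-p,\,W_{i-1},\,W_i)\quad(1\le i<h),\\
 (p,\,p/b-p,\,\rho p,\,\rho(g-p)),
\end{gather*}
repeated with ratio $\rho$. They are ordered and satisfy $Y_i=\alpha X_i$.
By the above and \eqref{range}, they also satisfy \eqref{red1} and
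$z_i\le y_{i+1}$. Steps $0$ and $h$ multiply $X$ by $g$. For $1\le i<h$, we
insert after state $i$ the states $(p,c,y_{i+1},z_{i+1})$, with $c$ going
from $y_i$ to $c_{i+1}$. The first of these has $Y\le\beta X_i$, and all have
$\alpha\le Y/X<\beta$. With small enough increments of $c$, we obtain an
$(\alpha,\beta)$-chain.

\smallskip\noindent\emph{Second family.} Put $X_i=g^i$ for $i\le2$,
$x_0=1-g/2$, $x_1=g/2$ and $x_2=\cdots=x_h=x$. Suppose that $x\in[g/2,q]$
and $X_3,\dots,X_h$ satisfy
\begin{align}
 &X_i\le X_{i+1}\le gX_i,\quad
  (\alpha+1)X_{i+1}\ge2(\alpha-1)X_i+3x &&(2\le i<h),\label{L1}\\
 &X_{i+1}+X_{i+2}\ge(\alpha-1)X_i+x_i+2x &&(1\le i\le h-2),\label{L2}\\
 &(2-g)(\alpha-1)X_h=(3g-2)x.\label{L3}
\end{align}
We repeat the pairs $(x_i,X_i)$, $0\le i\le h$, with ratio $2x/(2-g)$, and
we set $c_i=X_i-x_i$ and $\mu_i=(\alpha X_i-c_i)/2$. By \eqref{L3}, we have
$c_{h+1}=c_{h+2}=\mu_h$, and $X_h\le X_{h+1}\le gX_h$ since $b\ge g(2-g)/2$.
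For all $i$, we have $1/2\le c_i/X_i\le g/2$, so that $c_i\le\mu_i$.
Moreover,
\[
 2\mu_i\le c_{i+1}+\mu_{i+1} \et 2\mu_i\le c_{i+1}+c_{i+2}.
\]
For $2\le i<h$, the first inequality is part of \eqref{L1}. For $i\le1$, it
follows from $(2-g)\alpha\le1+g/2$. The second one is $x\le q$ for $i=0$, it
is \eqref{L2} for $1\le i\le h-2$, and it coincides with the first for
$i=h-1$. Both are clear for $i=h$. Hence $y_i=\min\{c_{i+1},\mu_i\}$ and
$z_i=2\mu_i-y_i$ satisfy $y_i\le c_{i+1}$ and $z_i\le y_{i+1}$. They define
an $(\alpha,\beta)$-chain.

We apply this with $h=2,3,4,5$ for $g$ in $[\sqrt2,\gamma_2]$,
$[g_2,\gamma_3]$, $[g_5,\gamma_4]$ and $[1.935,\gamma_5]$ respectively, and
with $h\ge6$ for $g\in[\gamma_{h-1},\gamma_h]$. Together with the first
family, this covers $[\sqrt2,2)$.

On the parabola, \eqref{L3} reads $bX_h=x$. The choice $x=g/2$, $X_i=g^i$
satisfies \eqref{L1} and \eqref{L2}, and has $bX_h\ge x$ since
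$g\le\gamma_h$. By convexity, it suffices to find a solution of \eqref{L1}
and \eqref{L2} for which \eqref{L3} holds with $\le$, and with equality off
the parabola.

For $h=2$, we take $x=q$. Then $bg^2\le q$ because $b\le1/(g+1)$.

For $h=3$, we take $x=q$ and $X_3=V_3$. Then \eqref{L2} is an equality and
\eqref{L1} follows from $1.5<V_3/g^2<1.7$. The last requirement is $(B_3)$.

For $h=4$, we take $x=q$, $X_4=V_4$ and $X_3=(\alpha-1)g^2+3q-V_4$. This
gives equality in \eqref{L2} for $i=2$, and in the last part of \eqref{L1}
for $i=3$. The other conditions follow from $V_3<1.8g^2<X_3<g^3$ and
$1.3<X_4/X_3<1.4$. The last requirement is $(B_4)$.

For $h=5$, we take $x=g/2$ and
\[
 (X_3,X_4,X_5)=\begin{cases}
  x\,(6.56,\ 11.6,\ 15.9)&\text{if } g\le1.943,\\
  x\,(7,\ 13,\ 18)&\text{if } g>1.943.
 \end{cases}
\]
The conditions follow from $\alpha<4.72$, $2\alpha+1-2g<6.56$ and $1/b>15.9$
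in the first case, and from $\alpha<5$, $2\alpha+1-2g<7$ and $1/b>18$ in the
second.

For $h\ge6$, we take $x=g/2$, $X_i=g^i$ for $i\le h-4$, and
\[
 (X_{h-3},\dots,X_h)=g^{h-6}x\,(7.3,\ 11.7,\ 21.1,\ 28.7).
\]
Then \eqref{L1} and \eqref{L2} hold because $\alpha<5$ and $g>1.96$. Since
$g\ge\gamma_{h-1}$, we also have $1/b\ge2g^{h-2}>28.7g^{h-6}$. This completes
the proof of Theorem \ref{thm:35}. \qed

\end{document}
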